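\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[numbers]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the chi-square limit of the empirical likelihood ratio
for quantiles under a density ratio model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The density ratio model allows several samples to be pooled for inference on
population quantiles. Zhang, Zhu and Chen showed that the resulting empirical
likelihood ratio statistic is asymptotically chi-square. We give a short,
self-contained proof of their theorem. The empirical likelihood is written as a
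Poisson log-likelihood on a linear space, and the quantile constraints are
projected onto that space. The constrained maximum is then bounded from above by
a scalar inequality and from below by its value at one point. No estimator has
to be located or expanded. The argument applies to the global maximum and needs
only second moments of the basis function. The original proof uses a
nondegeneracy property that is missing from the stated conditions. We use a
weaker one, and show by example that the statement is false if the requirement
is dropped altogether.
\end{abstract}

\section{Introduction}

Consider independent samples from distributions $G_0,\ldots,G_m$ on the real
line. The density ratio model (DRM) of \citet{anderson} links them through
\begin{equation}\label{drm}
 dG_r(x)=\exp\{\theta_r^\top q(x)\}\,dG_0(x),\qquad r=0,\ldots,m.
\end{equation}
Here $q$ is a known $\mathbb{R}^d$-valued function whose first component is $1$,
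$\theta_0=0$, and $G_0$ is unspecified. Every observation is informative about
every population, and the empirical likelihood (EL) \citep{owen} is the usual
way to exploit this. It has been used under the DRM to check the model
\citep{qinzhang}, to estimate quantiles \citep{chenliu}, and to test hypotheses
on the $\theta_r$ \citep{cai}.

\citet[Theorem 3.4]{zzc} proved that the EL ratio statistic for $l$ population
quantiles has a $\chi^2_l$ limit under the null hypothesis. Their proof follows
the route of \citet{qinlawless}. They derive a saddle function of the model
parameters and the Lagrange multipliers, and compute its Hessian and the
covariance of its gradient. They locate a saddle point within $n^{-1/3}$ of the
truth, using the law of the iterated logarithm and third derivatives, and prove
that it is asymptotically normal. The result then follows from an expansion in
\citep{cai} and a criterion for normal quadratic forms. The closest later work
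we know is that of \citet{yuan}, who treat two samples with general estimating
equations, again through Lagrange multipliers and the asymptotic normality of
the constrained estimator. Whether a local maximum of an EL is also global is a
separate question, studied by \citet{liang}.

This paper gives a proof that avoids these steps. In logarithmic coordinates,
the objective and the constraints are each an affine function plus a weighted
sum of the same remainders $e^u-1-u$. Subtracting a small, explicit multiple of
the constraints from the objective therefore only changes the weights slightly,
and the result can be maximized one term at a time. This bounds the likelihood
over the whole null set, so no localization is needed. The only outside results
we use are the weak law of large numbers, the Lindeberg central limit theorem,
and Brouwer's fixed point theorem.

Several ingredients are borrowed. The Poisson form is the multinomial--Poisson
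transformation \citep{baker}, applied to the logistic version of the DRM
\citep{prentice,qinzhang}. Its compatibility with homogeneous constraints is
known for contingency tables \citep{lang}. Trapping a likelihood ratio between
two bounds is the strategy of \citet{murphy}. For a single sample,
\citet{duchi} and \citet{namkoong} replace the expansion of the multiplier by a
quadratic problem for the weights. Brouwer's theorem was used in constrained
likelihood problems by \citet{aitchison}. Our contribution is to combine the
Poisson form with a termwise bound, which handles $G_0$ and the $\theta_r$
together.

Section~\ref{sec:problem} defines the statistic. Section~\ref{sec:main} states
three lemmas and the theorem, which are proved in Appendix~\ref{app:proofs}.
Appendix~\ref{app:nondeg} concerns the nondegeneracy condition and is not needed
for those proofs.

\section{Research problem and proposed approach}\label{sec:problem}

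Let the i.i.d.\ sample from $G_r$ have size $n_r$, and put $n=\sum_r n_r$ and
$\rho_r=n_r/n$. We list the pooled data as $x_1,\ldots,x_n$ and write $y_i$ for
the nonrandom label of the sample containing $x_i$. Let
$h_r(x,\theta)=\exp\{\theta_r^\top q(x)\}$, let $\theta^*$ be the true
parameter, and let $\E_r$ denote expectation under $G_r$.

Fix a set $I\subseteq\{0,\ldots,m\}$ of size $l$ and levels $\tau_r\in(0,1)$.
As in \citep{zzc}, quantiles are defined by their estimating equations, so the
null hypothesis is
\[
 H_0:\quad G_r(\xi_r^*)=\tau_r,\qquad r\in I,
\]
for given values $\xi_r^*$. With a mass $p_i>0$ attached to observation $i$, the
log-EL is
\[
 \ell_n(\theta,p)=\sum_{i}\log\{p_i\,h_{y_i}(x_i,\theta)\}.
\]
The model and the hypothesis impose, respectively,
\begin{align}
 \sum_i p_i\,h_r(x_i,\theta)&=1, && r=0,\ldots,m, \label{norm}\\
 \sum_i p_i\,h_r(x_i,\theta)\{\ind(x_i\le \xi_r^*)-\tau_r\}&=0, && r\in I.
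 \label{quant}
\end{align}
The EL ratio statistic is
\[
 R_n=2\Big\{\sup_{\eqref{norm}}\ \ell_n(\theta,p)
      -\sup_{\eqref{norm},\,\eqref{quant}}\ \ell_n(\theta,p)\Big\}.
\]
Both suprema are global, and the supremum of the empty set is $-\infty$. Our
approach is to approximate these two values directly, without asking where or
whether they are attained.

\section{Asymptotic properties of $R_n$ and related quantities}\label{sec:main}

\subsection{A Poisson form of the likelihood}

Define
\[
 \bar h(x)=\sum_{k=0}^m\rho_k h_k(x,\theta^*),\qquad
 \pi_r(x)=\rho_r h_r(x,\theta^*)/\bar h(x).
\]
By a \emph{table} we mean a real array $u=(u_{ir})$ with rows $1\le i\le n$ and
columns $0\le r\le m$. A function $u(x,r)$ is identified with the table
$u(x_i,r)$, and operations such as $e^u$ act entrywise. We use the inner product
and norms
\[
 \ip{u}{v}=\sum_{i,r}\pi_r(x_i)\,u_{ir}v_{ir},\qquad
 \|u\|^2=\ip{u}{u},\qquad \|u\|_\infty=\max_{i,r}|u_{ir}|.
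\]
When the entries are column vectors, $u_{ir}v_{ir}$ is read as
$u_{ir}v_{ir}^\top$ and $|\cdot|$ is the Euclidean norm.

Let $g(x,r)\in\mathbb{R}^l$ have components
$g_k(x,r)=\ind(r=k)\{\ind(x\le\xi_k^*)-\tau_k\}$, $k\in I$. The model and the
hypothesis will be represented by
\[
 \cL=\{u:\ u_{ir}=a_i+\beta_r^\top q(x_i),\ a_i\in\mathbb{R},\
          \beta_r\in\mathbb{R}^d\},\qquad
 \cC=\{u\in\cL:\ \ip{g}{e^u}=0\},
\]
and the likelihood by
\[
 F(u)=\sum_i u_{iy_i}-\ip{1}{e^u-1}.
\]
Up to a constant, $F$ is the log-likelihood of Poisson counts $\ind(y_i=r)$ with
means $\pi_r(x_i)e^{u_{ir}}$.

\begin{lem}\label{lem:poisson}
For every data set, $R_n=2\{\sup_{\cL}F-\sup_{\cC}F\}$.
\end{lem}

The benefit is that $\cL$ is a linear space. Let $f$ be the componentwise
orthogonal projection of $g$ onto $\cL$, and let $b$ be the unique element of
$\cL$ such that
\begin{equation}\label{bdef}
 \sum_i u_{iy_i}=\ip{1+b}{u}\qquad\text{for all }u\in\cL .
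\end{equation}
Finally, put
\[
 W=\sum_i f_{iy_i}=\ip{f}{1+b},\qquad V=\ip{f}{f}.
\]

\subsection{Asymptotic properties}

For $r\in I$, let
$\varphi_r(x)=h_r(x,\theta^*)\{\ind(x\le\xi_r^*)-\tau_r\}$, and let
$I_0=\{r\in I:\E_0[q(X)\varphi_r(X)]=0\}$.

\medskip\noindent{\bf Conditions:}
\begin{enumerate}[(i)]
\item Each $\rho_r$ converges to a number in $(0,1)$ as $n\to\infty$.
\item $\E_0[q(X)q(X)^\top]$ is positive definite.
\item $\E_r|q(X)|^2<\infty$ for $r=0,\ldots,m$.
\item The functions $\varphi_r$, $r\in I_0$, are linearly independent in
      $L^2(G_0)$. This is vacuous if $I_0$ is empty.
\end{enumerate}

These conditions compare with those of \citep{zzc} as follows.
\begin{enumerate}
\item Conditions (i) and (ii) are the same. Condition (iii) is weaker than
      theirs, which gives $q(X)$ a moment generating function near $0$ under
      every $G_r$.
\item Condition (iv) is not listed in \citep{zzc}, but the proof there uses
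      more. It takes a matrix $S_{\lambda\lambda}$ to be positive definite,
      which is equivalent to the linear independence of \emph{all} the
      $\varphi_r$, $r\in I$. Condition (iv) also follows from the assumption,
      made in their Appendix~B, that $q$ has a nonconstant monotone component.
      If (iv) is simply omitted, the theorem is false. We verify these claims in
      Appendix~\ref{app:nondeg}.
\end{enumerate}

The next lemma contains all the probability in the argument. It concerns only
least-squares quantities computed at the true parameter.

\begin{lem}\label{lem:limits}
Under Conditions (i)--(iv) and $H_0$,
\[
 \|b\|=O_p(1),\qquad \|b\|_\infty=o_p(1),\qquad \|f\|_\infty=o_p(n^{1/2}).
\]
Moreover, there is a positive definite matrix $\Lambda$ such that
$V/n\overset{p}{\to}\Lambda$ and $n^{-1/2}W\overset{d}{\to}N(0,\Lambda)$.
\end{lem}

The third lemma says that the two suprema are asymptotically what they would be
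if $F$ were quadratic and the constraints were affine.

\begin{lem}\label{lem:sup}
Under Conditions (i)--(iv) and $H_0$, the set $\cC$ is nonempty with probability
tending to one, and
\[
 2\sup_{\cL}F=\|b\|^2+o_p(1),\qquad
 2\sup_{\cC}F=\|b\|^2-W^\top V^{-1}W+o_p(1).
\]
\end{lem}

\begin{thm}\label{thm:main}
Under Conditions (i)--(iv) and $H_0$, as $n\to\infty$,
\[
 R_n=W^\top V^{-1}W+o_p(1)\overset{d}{\to}\chi^2_l .
\]
\end{thm}

Hence the values $\xi^*$ at which $R_n$ does not exceed the $1-\alpha$ quantile
of $\chi^2_l$ form a confidence region of asymptotic level $1-\alpha$.

To test several quantiles of one population, give $g$ one component for each
quantile. The proofs apply unchanged, except for the last step in the proof of
Lemma~\ref{lem:limits}, which shows that $\Lambda$ is nonsingular. Equation
\eqref{gbarzero} there still gives this when the corresponding $l$ functions
$\varphi$ are linearly independent, as the proof in \citep{zzc} requires.

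\appendix
\section{Proofs of the main results}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:poisson}}

\begin{proof}
Given $(\theta,p)$, define $u$ by
$\pi_r(x_i)e^{u_{ir}}=n_r\,p_i\,h_r(x_i,\theta)$, that is,
\[
 u_{ir}=\log\{np_i\bar h(x_i)\}+(\theta_r-\theta_r^*)^\top q(x_i).
\]
As $\theta$ and $p>0$ vary freely, $u$ ranges over all of $\cL$. Constraint
\eqref{quant} becomes $\ip{g}{e^u}=0$. Constraint \eqref{norm} becomes $M_r=n_r$
for all $r$, where $M_r=\sum_i\pi_r(x_i)e^{u_{ir}}$. When it holds, we have
$\ip{1}{e^u-1}=0$, so $F(u)-\ell_n(\theta,p)$ is a constant depending only on
the data.

It remains to see that imposing $M_r=n_r$ changes neither supremum of $F$.
Adding a constant $t$ to column $r$ of $u$ preserves $\cL$, because $q$ contains
the component $1$. It preserves $\cC$, because each $g_k$ is supported on a
single column. It changes $F$ by $n_rt-M_r(e^t-1)$, which is largest when the
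new column sum $e^tM_r$ equals $n_r$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:limits}}

\begin{proof}
Let $(X,Y)$ be a random pair with $P(Y=r)=\rho_r$ and $X\sim G_r$ given $Y=r$,
so that $P(Y=r\mid X)=\pi_r(X)$. We write $\E$ for expectation of functions of
$(X,Y)$. For fixed functions $u$ and $v$, the averages
$n^{-1}\sum_iu(x_i,y_i)$ and $n^{-1}\ip{u}{v}$ have means $\E[u]$ and
$\E[uv^\top]$.

Let $T(x,r)\in\mathbb{R}^{md}$ have blocks $\{\ind(r=k)-\pi_k(x)\}q(x)$,
$k=1,\ldots,m$, so that $\E[T\mid X]=0$. The matrix $J=\E[TT^\top]$ is positive
definite. Indeed, if $\beta^\top T=0$ almost surely, then
$\beta_k^\top q(x)=\beta^\top\{T(x,k)-T(x,0)\}=0$ for $G_0$-almost all $x$, and
(ii) gives $\beta=0$. Define
\[
 \bar g(x)=\sum_r\pi_r(x)g(x,r),\qquad A=\E[gT^\top]J^{-1},\qquad
 f^\circ=\bar g+AT,\qquad \Lambda_n=\E[f^\circ f^{\circ\top}].
\]
These objects depend on $n$ only through the proportions $\rho_r$. Since $g$ is
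bounded and $|T|\le\sqrt m\,|q|$, Conditions (i) and (iii) and dominated
convergence show that $J$, $A$ and $\Lambda_n$ converge to their values at the
limiting proportions. In particular, the limit of $J$ is positive definite. Call
the limit of $\Lambda_n$ $\Lambda$. The same bounds justify the weak law and
Lindeberg's condition for the triangular arrays below.

\emph{Orders of magnitude.}
The space $\cL$ is the orthogonal sum of the tables that do not depend on $r$
and the span of the components of $T$. By the weak law,
$\ip{T}{T}/n-J=o_p(1)$. Thus, with probability tending to one,
\[
 b=U^\top\ip{T}{T}^{-1}T,\qquad f=\bar g+\hat AT,
\]
where $U=\sum_iT(x_i,y_i)$ and $\hat A=\ip{g}{T}\ip{T}{T}^{-1}$. The weak law
also gives $\hat A-A=o_p(1)$, and then $V/n-\Lambda_n=o_p(1)$. The sum $U$ has
mean $n\E[T]=0$ and covariance at most $nJ$, so $U=O_p(n^{1/2})$. Also
$\|T\|_\infty=o_p(n^{1/2})$, because for every $\varepsilon>0$,
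\[
 P\big(\max_i|q(x_i)|>\varepsilon n^{1/2}\big)\le
 \varepsilon^{-2}\sum_r\E_r\big[|q|^2\,\ind(|q|>\varepsilon n^{1/2})\big]\to0 .
\]
The stated orders of $\|b\|$, $\|b\|_\infty$ and $\|f\|_\infty$ follow.

\emph{Normal limit.}
By construction, $g-f^\circ$ is orthogonal under $\E$ to $T$ and to every
square-integrable function of $X$. It is therefore orthogonal to
$\ind(Y=r)q(X)$ for each $r$:
\begin{equation}\label{orth}
 \E[q(X)f^{\circ\top}\mid Y=r]=\E[q(X)g^\top\mid Y=r],\qquad r=0,\ldots,m.
\end{equation}
The first component of $q$ and $H_0$ give $\E[f^\circ\mid Y=r]=0$. Hence the
independent vectors $f^\circ(x_i,y_i)$ are centered, and their covariances sum
to $n\Lambda_n$. By the central limit theorem,
\[
 n^{-1/2}W=n^{-1/2}\sum_if^\circ(x_i,y_i)+(\hat A-A)\,n^{-1/2}U
 \overset{d}{\to}N(0,\Lambda).
\]

\emph{Nonsingularity.}
Take the $\rho_r$ at their limits and suppose $z^\top\Lambda z=0$, so that
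$z^\top f^\circ=0$ almost surely. Conditioning on $X$ gives $z^\top\bar g=0$,
that is,
\begin{equation}\label{gbarzero}
 \sum_{r\in I}z_r\rho_r\varphi_r=0\qquad G_0\text{-almost surely}.
\end{equation}
Multiplying \eqref{orth} by $z$ gives $z_r\E_0[q\varphi_r]=0$ for $r\in I$, so
$z_r=0$ outside $I_0$. Now \eqref{gbarzero} and (iv) force $z=0$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sup}}

\begin{proof}
All statements are made on events whose probability tends to one. Let
$\kappa(t)=e^t-1-t$. We use two scalar facts: $\kappa(t)=\frac12t^2\{1+o(1)\}$
as $t\to0$, and
\begin{equation}\label{scalar}
 \max_{t\in\mathbb{R}}\{\alpha t-\gamma\kappa(t)\}
 =(\gamma+\alpha)\log(1+\alpha/\gamma)-\alpha
 =\tfrac12\alpha^2\{1+o(1)\}
 \quad\text{as }(\alpha,\gamma)\to(0,1).
\end{equation}

By \eqref{bdef}, we have $F(u)=\ip{b}{u}-\ip{1}{\kappa(u)}$ on $\cL$. Applying
\eqref{scalar} to each entry gives $\sup_\cL F\le\frac12\|b\|^2+o_p(1)$, and
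$u=b$ gives the reverse inequality. This proves the first expansion.

For the second, define
\[
 \lambda=V^{-1}W,\qquad w=\lambda^\top f,\qquad v=b-w,\qquad
 c=1+\lambda^\top g .
\]
Lemma~\ref{lem:limits} gives $\lambda=O_p(n^{-1/2})$, and hence
\begin{equation}\label{small}
 \|v\|=O_p(1),\qquad \|v\|_\infty=o_p(1),\qquad \|c-1\|_\infty=o_p(1).
\end{equation}
The choice of $\lambda$ makes $\ip{f}{1+v}=W-V\lambda=0$. For $u\in\cL$ we have
$\ip{g}{1+u}=\ip{f}{1+u}$, and so
\begin{equation}\label{constraint}
 \ip{g}{e^u}=\ip{f}{u-v}+\ip{g}{\kappa(u)} .
\end{equation}
This vanishes on $\cC$. Subtracting $\lambda^\top$ times it from $F(u)$ yields
the exact identity
\begin{equation}\label{key}
 F(u)=\ip{w}{v}+\ip{v}{u}-\ip{c}{\kappa(u)},\qquad u\in\cC .
\end{equation}

\emph{Upper bound.}
Apply \eqref{scalar} to each entry in \eqref{key}, with $\alpha=v_{ir}$ and
$\gamma=c_{ir}$. By \eqref{small},
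\[
 \sup_\cC F\le\ip{w}{v}+\tfrac12\|v\|^2+o_p(1).
\]

\emph{Lower bound.}
For $s\in\mathbb{R}^l$ with $|s|\le n^{-1/2}$, let $u_s=v-s^\top f\in\cL$. By
\eqref{constraint}, $u_s\in\cC$ exactly when
\[
 s=V^{-1}\ip{g}{\kappa(u_s)} .
\]
Uniformly over this ball, $\|u_s\|=O_p(1)$ and $\|u_s\|_\infty=o_p(1)$. Since
$g$ is bounded and $0\le\kappa(t)\le t^2$ for $|t|\le1$, the right side is
$O_p(n^{-1})$ uniformly. It therefore maps the closed ball continuously into
itself, and Brouwer's theorem provides a fixed point $s$. This point is
$O_p(n^{-1})$, so $\|u_s-v\|^2=s^\top Vs=o_p(1)$. Substituting $u_s\in\cC$ into
\eqref{key} gives
\[
 F(u_s)=\ip{w}{v}+\|v\|^2-\tfrac12\|v\|^2+o_p(1),
\]
which matches the upper bound.

Finally, $2\ip{w}{v}+\|v\|^2=\|b\|^2-\|w\|^2$ and $\|w\|^2=W^\top V^{-1}W$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Lemmas~\ref{lem:poisson} and~\ref{lem:sup} give $R_n=W^\top V^{-1}W+o_p(1)$. By
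Lemma~\ref{lem:limits}, this converges in distribution to
$Z^\top\Lambda^{-1}Z$ with $Z\sim N(0,\Lambda)$, which is $\chi^2_l$.
\end{proof}

\section{Role of the nondegeneracy condition}\label{app:nondeg}

We first check that either assumption used in \citep{zzc} implies Condition
(iv). The matrix $S_{\lambda\lambda}$ in the proof of their Lemma~3.1 has
entries $\E_0[\varphi_r\varphi_k/\bar h]$, $r,k\in I$. It is positive definite
exactly when the $\varphi_r$, $r\in I$, are linearly independent, and this
implies (iv).

Suppose instead that a component $q_j$, $j\ge2$, is monotone. Under $H_0$,
\[
 \E_0[q_j\varphi_r]=\tau_r(1-\tau_r)
 \big\{\E_r[q_j\mid X\le\xi_r^*]-\E_r[q_j\mid X>\xi_r^*]\big\}.
\]
By monotonicity, this is zero only if $q_j(X)$ is almost surely constant, which
(ii) excludes. So $I_0$ is empty and (iv) holds. Theorem~\ref{thm:main} thus
also covers the medians of two identical normal populations with
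$q(x)=(1,x,x^2)^\top$, where $S_{\lambda\lambda}$ is singular.

We now show that the three conditions listed in \citep{zzc} do not suffice by
themselves. Let $m=2$, $G_0=N(0,1)$ and $q(x)=(1,\ind(|x|>1))^\top$. Let $G_1$
and $G_2$ be any distributions satisfying \eqref{drm}, and take equal sample
sizes. The three listed conditions hold. Each $G_r$ is symmetric, so the
hypothesis that all three medians are $0$ is true, and $l=3$.

Let $C$ range over the two cells $\{|x|\le1\}$ and $\{|x|>1\}$. Write $N_C^+$
and $N_C^-$ for the numbers of positive and nonpositive observations in $C$, and
$N_C$ for their sum. All four counts are positive with probability tending to
one. Given $(\theta,p)$ satisfying \eqref{norm}, let $p(C)$ be the total mass in
$C$. Define $p'$ by giving mass $p(C)/(2N_C^\pm)$ to each observation in $C$
with sign $\pm$. Every $h_r$ is constant on $C$, so $(\theta,p')$ satisfies both
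\eqref{norm} and \eqref{quant}. By concavity,
$\sum_{x_i\in C}\log p_i\le N_C\log\{p(C)/N_C\}$. Comparing
$\ell_n(\theta,p)$ with $\ell_n(\theta,p')$, we obtain
\[
 R_n\le 2\sum_C\sum_{\pm}N_C^\pm\log(2N_C^\pm/N_C).
\]
Given the absolute values $|x_i|$, the signs are independent fair coin tosses.
The right side is then a sum of two independent binomial likelihood ratio
statistics, and it converges in distribution to $\chi^2_2$. For every $t>0$,
\[
 \limsup_{n\to\infty}P(R_n>t)\le P(\chi^2_2>t)<P(\chi^2_3>t),
\]
so $R_n$ does not converge to $\chi^2_3$.

\end{document}
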